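\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
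\DeclareMathOperator{\gr}{gr}

\title{Hodge-to-de Rham Degeneration over Nonconnective Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth and proper dg category over an ordinary commutative $\QQ$-algebra, the circle action on Hochschild homology is trivial. We decide whether this remains true over an arbitrary commutative dg algebra of characteristic zero. It does not: the Hodge-to-de Rham spectral sequence can have a nonzero differential on any prescribed page, even if the base has $\pi_0=\CC$ and finite-dimensional homotopy groups. On the other hand, we prove that Hochschild homology becomes free, with trivial circle action, after completion at any augmentation of the base. Consequently, degeneration holds over every connective base and over every coconnective base whose $\pi_0$ is a field.
\end{abstract}

\section{Introduction}

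Let $f\colon Z\to X$ be a smooth proper morphism of schemes over $\QQ$. A theorem of Deligne \cite{Del} says that the sheaves $R^qf_*\Omega^p_{Z/X}$ are vector bundles, and that they are the graded pieces of the Hodge filtration on relative de Rham cohomology. In particular, if $X$ is affine, then the spectral sequence
\[
H^q\big(Z,\Omega^p_{Z/X}\big)\Longrightarrow H^{p+q}\big(Z,\Omega^\bullet_{Z/X}\big)
\]
degenerates.

In noncommutative geometry, $f$ is replaced by a smooth and proper category $\cC$ over a commutative ring $R$. Differential forms become the Hochschild homology $\HH(\cC/R)$, and the de Rham differential becomes the action of the circle $S^1$. The Tate spectral sequence of this action is called the Hodge-to-de Rham spectral sequence of $\cC/R$. When $R$ is a field of characteristic zero, its degeneration was conjectured by Kontsevich and Soibelman \cite{KS} and proved by Kaledin \cite{Kal}. The extension to all ordinary commutative $\QQ$-algebras is proved by Mathew \cite[Theorem~1.3]{Mat}; see also \cite[Remark~9.1.4]{KS}. Thus Deligne's theorem over an affine base has a complete noncommutative counterpart.

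As Kaledin, Konovalov and Magidson point out \cite{KKM}, the question of degeneration makes sense over any commutative ring spectrum. In characteristic zero this means a commutative dg algebra, with no restriction on degrees. Nonconnective bases are common: cochain algebras of spaces and Chevalley--Eilenberg algebras are examples. We are led to the following problem.
\begin{quote}
Let $R$ be an $\mathbf{E}_\infty$-algebra over $\QQ$ and let $\cC$ be a smooth and proper $R$-linear category. Does the Hodge-to-de Rham spectral sequence of $\cC/R$ degenerate?
\end{quote}
We know of no earlier answer. Our first result is that the answer is negative, and that there is not even a bound on the page at which the spectral sequence stops. We number the differentials so that $d_1$ is the Connes operator.

\begin{Theorem}\label{main1}
Let $r\ge1$. There exist an $\mathbf{E}_\infty$-algebra $R$ over $\CC$ and a smooth and proper $R$-linear category $\cC$ such that $d_r\neq0$ in the Hodge-to-de Rham spectral sequence of $\cC/R$. One can arrange either of the following:
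\begin{enumerate}\itemsep=0pt
\item[{\rm (a)}] $\pi_0R=\CC$, and $\pi_nR$ is finite-dimensional for every $n$;
\item[{\rm (b)}] $\pi_0R$ is a finitely generated $\CC$-algebra, and $\pi_nR=0$ for $n\neq0,-1$.
\end{enumerate}
If $r=1$, one can arrange in addition that $\HH(\cC/R)$ is a finite sum of shifts of $R$.
\end{Theorem}

The failure cannot be detected infinitesimally. For an augmented algebra $R\to k$, let $R^\wedge$ denote the totalization of the cosimplicial algebra $[m]\mapsto k\otimes_R\dots\otimes_Rk$ ($m+1$ factors).

\begin{Theorem}\label{main2}
Let $k$ be a field of characteristic zero, $R$ an augmented $\mathbf{E}_\infty$-algebra over $k$, and $\cC$ a smooth and proper $R$-linear category. Put $\cC_k=\cC\otimes_Rk$. There is an $S^1$-equivariant equivalence of $R^\wedge$-modules
\[
\HH(\cC/R)\otimes_RR^\wedge\simeq\HH(\cC_k/k)\otimes_kR^\wedge,
\]
where $S^1$ acts trivially on the right-hand side.
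\end{Theorem}

No connectivity or finiteness condition is imposed on $R$ here. From this we deduce:

\begin{Theorem}\label{main3}
Let $R$ be an $\mathbf{E}_\infty$-algebra over $\QQ$. Suppose that either
\begin{enumerate}\itemsep=0pt
\item[{\rm (i)}] $\pi_nR=0$ for $n>0$ and $\pi_0R$ is a field, or
\item[{\rm (ii)}] $\pi_nR=0$ for $n<0$.
\end{enumerate}
Then for every smooth and proper $R$-linear category $\cC$, the module $\HH(\cC/R)$ is $S^1$-equivariantly equivalent to a finite sum of shifts of finitely generated projective $R$-modules with trivial action. In particular, the Hodge-to-de Rham spectral sequence degenerates.
\end{Theorem}

A few comments on these statements are in order.
\begin{itemize}\itemsep=0pt
\item By Theorem~\ref{main1}, neither of the two conditions in (i) can be dropped.
\item Case (i) includes $R=C^*(M;k)$ for any connected space $M$. Its conclusion that Hochschild homology is free is an analogue of the degeneration of the Leray spectral sequence of a smooth projective family.
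\item Tensoring the examples with $\CC[\beta^{\pm1}]$, $|\beta|=2$, shows that degeneration also fails over general $\ZZ/2$-graded commutative dg algebras. We do not treat the base $R=k[\beta^{\pm1}]$ itself, and none of our arguments depends on that case.
\end{itemize}

Several ingredients are known. The geometric input to Theorem~\ref{main1} is the classical fact that the Hodge filtration need not split over a complete base; we use the uniformizing bundle of a curve, cf.~\cite{Gun}. That a projective curve becomes affine when given a suitable nonconnective structure sheaf is an elementary case of a phenomenon studied by Mathew and Meier \cite{MM}. The proof of Theorem~\ref{main2} rests on the infinitesimal rigidity of periodic cyclic homology, which goes back to the Cartan homotopy formulas of Goodwillie \cite{Goo} and Getzler \cite{Get}. Mathew uses this rigidity over ordinary rings \cite{Mat}, and Iwanari uses it to construct period maps \cite{IwP}. We apply it to the terms of a \v{C}ech nerve instead of to nilpotent extensions. This is what removes the hypotheses on $R$.

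\section{Strategy and organization}

{\bf 2.1.} Let $X$ be a projective curve with an ample line bundle $L$. Over the sheaf of algebras $\cA=\bigoplus_{n\in\ZZ}L^n[2n]$, every power of $L$ becomes a shift of the unit. Hence $\cA$-modules on $X$ are the same as modules over the single ring $R=R\Gamma(X,\cA)$, and a smooth proper family $Z\to X$ gives a smooth and proper category over $R$. Its Hochschild homology still remembers the coherent cohomology of $X$. Extension classes of the Hodge filtration therefore appear as differentials. To obtain $d_r$, we use a filtered bundle with $r+1$ steps in which no two consecutive steps split.

In the positive direction, the terms $R^m=k\otimes_R\dots\otimes_Rk$ are free algebras, whatever $R$ is. By the Poincar\'e lemma, the absolute periodic cyclic homology of $\cC\otimes_RR^m$ is independent of $m$. Kaledin's theorem for $\cC_k$ allows us to pass from this to a trivialization of relative cyclic homology, and then to one of relative Hochschild homology.

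\medskip\noindent
{\bf 2.2.} Section~\ref{NC} fixes notation and states the results that we quote. Section~\ref{curve} treats the Hodge bundles of a Shimura curve. Theorems~\ref{main1}, \ref{main2} and~\ref{main3} are proved in Sections~\ref{constr}, \ref{formal} and~\ref{onesided}, respectively.

\section{Notation and convention}\label{NC}

We use the language of $\infty$-categories \cite{HA}. Tensor products are derived, and $k$ is a field of characteristic zero. An \emph{$R$-linear category} is a small stable idempotent-complete $\infty$-category which is a module over $\Perf(R)$. It is \emph{smooth and proper} if it is dualizable as such a module. This property is preserved by base change.

\medskip\noindent
{\bf 3.1.} For a $k$-module $M$ with $S^1$-action, we write $M^h$, $M_h$ and $M^t$ for the homotopy fixed points, the homotopy orbits and the Tate construction. There is a natural cofiber sequence
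\[
M^h\longrightarrow M^t\stackrel{\partial}{\longrightarrow}M_h[2].
\]
We represent $M$ by a mixed complex $(M,b,B)$. Then $M^h=(M[[u]],b+uB)$ with $|u|=-2$, and $M^t=M^h[u^{-1}]$. The Tate spectral sequence is that of the $u$-adic filtration, with $d_r$ raising the power of $u$ by $r$. Thus:
\begin{equation}\label{criterion}
\text{if $x\in\pi_*M$ lifts to $\pi_*(M^h/u^r)$ but not to $\pi_*(M^h/u^{r+1})$, then $d_r(x)\neq0$.}
\end{equation}
We call $M$ \emph{induced} if it has the form $C_*(S^1;k)\otimes_kP$ for a $k$-module $P$. Induced objects are closed under direct sums and under tensoring with any object with $S^1$-action, and their Tate construction vanishes.

\medskip\noindent
{\bf 3.2.} We use the following results.
\begin{enumerate}\itemsep=0pt
\item[(H1)] For any commutative ring spectrum $R$, Hochschild homology is a symmetric monoidal functor from $R$-linear categories to $\Fun(BS^1,\Mod_R)$, computed by the cyclic bar construction \cite[Section~6]{Iw}, \cite[Section~2]{Mat}. It commutes with base change in $R$. In particular, $\HH(\cC/R)$ is a perfect $R$-module when $\cC$ is smooth and proper.

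\item[(H2)] If $\cC$ is smooth and proper over the field $k$, then the $S^1$-action on $\HH(\cC/k)$ is trivializable \cite{Kal}, \cite[Theorem~1.1]{Mat}.

\item[(H3)] If $Z$ is smooth and proper over a commutative $\QQ$-algebra $S$, the Hochschild--Kostant--Rosenberg map identifies $\HH(\Perf(Z)/S)$ with the mixed complex $R\Gamma\big(Z,\bigoplus_p\Omega^p_{Z/S}[p]\big)$, where $B$ is the de Rham differential. This is natural in $Z/S$ \cite{Kel,Lod,Wei}. Likewise, for a graded vector space $W$, the mixed complex $\HH(\Sym(W)/k)$ is the de Rham algebra $\Sym(W\oplus W[1])$, with $b=0$ and $B=d$ \cite[Section~5.4]{Lod}.

\item[(H4)] Let $f\colon Z\to X$ be a smooth proper morphism of complex varieties, and let $\cH^i=R^if_*\Omega^\bullet_{Z/X}$, with Hodge filtration $F^\bullet$. Write $\Omega^{<s}_{Z/X}$ for the quotient complex consisting of forms of degree less than $s$. Then $R^if_*\Omega^{<s}_{Z/X}=\cH^i/F^s$, and this sheaf is locally free \cite{Del}.
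\end{enumerate}

\section{Hodge bundles on a Shimura curve}\label{curve}

{\bf 4.1.} Let $D$ be an indefinite quaternion division algebra over $\QQ$. Choose a maximal order in $D$, and let $\Gamma\subset\mathrm{SL}_2(\mathbf{R})$ be a sufficiently small congruence subgroup of its group of units of norm one. The quotient $X$ of the upper half plane by $\Gamma$ is a smooth projective curve of genus at least two. It carries an abelian scheme $A\to X$ of relative dimension two with an action of the order; see, e.g., \cite{Buz}.

The action of $D\otimes\CC\simeq M_2(\CC)$ decomposes the first de Rham cohomology of $A/X$, with its connection and filtration, as $H\oplus H$. Here $H$ is the flat bundle attached to the standard representation of $\Gamma$. Its Hodge filtration is an exact sequence
\begin{equation}\label{hodge}
0\longrightarrow L\longrightarrow H\longrightarrow L^{-1}\longrightarrow0,
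\end{equation}
and the Kodaira--Spencer map is an isomorphism $L^2\simeq\Omega^1_X$. In particular, $\deg L>0$.

The class $e\in H^1(X,L^2)$ of \eqref{hodge} is nonzero. Indeed, a direct summand of a bundle with a connection inherits a connection, and a line bundle with a connection on $X$ has degree zero.

Fix $r\ge1$ and put $\cV=\Sym^rH$, with the induced filtration
\[
\cV=F^0\supset F^1\supset\dots\supset F^r\supset F^{r+1}=0,\qquad \gr^j\cV=L^{2j-r}.
\]

\begin{Lemma}\label{nolift}
The projection $\cV/F^r\to\cV/F^1$ does not lift to a morphism of vector bundles $\cV/F^r\to\cV$.
\end{Lemma}

\begin{proof}
Let $\varphi$ be any endomorphism of $\cV$. The degree of $\gr^j\cV$ increases strictly with $j$, so there is no nonzero map $F^j\to\cV/F^j$. Hence $\varphi$ preserves the filtration and acts on $\gr^j\cV$ by a scalar $\lambda_j$.

For $0\le j<r$, the extension $F^j/F^{j+2}$ of $\gr^j\cV$ by $\gr^{j+1}\cV$ has class $(r-j)e$. To see this, take a local frame $a,b$ of $H$ with $a\in L$. Replacing $b$ by $b+ca$ replaces $a^jb^{r-j}$ by $a^jb^{r-j}+(r-j)c\,a^{j+1}b^{r-j-1}$ modulo $F^{j+2}$. Since $(r-j)e\neq0$, we get $\lambda_j=\lambda_{j+1}$. Thus $\lambda_0=\lambda_r$.

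A lift as in the statement, precomposed with $\cV\to\cV/F^r$, would be an endomorphism with $\lambda_0=1$ and $\lambda_r=0$.
\end{proof}

\noindent
{\bf 4.2.} Let $f\colon Z\to X$ be the $r$-fold fiber power of $A$ over $X$, and put $\cE=(\cV/F^r)^\vee$. The relative de Rham differential is $f^{-1}\cO_X$-linear, so $\Omega^{<s}_{Z/X}\otimes f^*\cE$ is a complex for every $s$.

\begin{Proposition}\label{class}
There is a class $x\in H^r(Z,f^*\cE)$ which lifts to $H^r\big(Z,\Omega^{<r}_{Z/X}\otimes f^*\cE\big)$ but not to $H^r\big(Z,\Omega^{<r+1}_{Z/X}\otimes f^*\cE\big)$.
\end{Proposition}

\begin{proof}
By the K\"unneth formula, $H^{\otimes r}$ is a direct summand of the filtered bundle $\cH^r=R^rf_*\Omega^\bullet_{Z/X}$. Hence so is $\cV$. Choose filtered maps $\iota\colon\cV\to\cH^r$ and $\varpi\colon\cH^r\to\cV$ with $\varpi\iota=\mathrm{id}$.

By (H4) and the projection formula, the Leray spectral sequence has edge maps
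\[
\epsilon_s\colon\ H^r\big(Z,\Omega^{<s}_{Z/X}\otimes f^*\cE\big)\longrightarrow H^0\big(X,(\cH^r/F^s)\otimes\cE\big)=\operatorname{Hom}\big(\cV/F^r,\cH^r/F^s\big),
\]
which are compatible as $s$ varies. They are surjective, because coherent sheaves on a curve have no cohomology in degrees at least two. Choose $y$ such that $\epsilon_r(y)$ is the map induced by $\iota$, and let $x\in H^r(Z,f^*\cE)$ be the image of $y$. Then $\epsilon_1(x)$ is also induced by $\iota$.

Suppose that $x$ has a lift $z\in H^r\big(Z,\Omega^{<r+1}_{Z/X}\otimes f^*\cE\big)$. Since $F^{r+1}\cH^r=0$, the element $\epsilon_{r+1}(z)$ is a map $\cV/F^r\to\cH^r$, and it reduces to $\epsilon_1(x)$ modulo $F^1$. Then $\varpi\circ\epsilon_{r+1}(z)$ contradicts Lemma~\ref{nolift}.
\end{proof}

\section{Construction of the counterexamples}\label{constr}

We keep the notation of Section~\ref{curve}.

\begin{Construction}\label{ring}
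Let $w\in\{0,1\}$ and let $\cJ$ be a vector bundle on $X$, possibly zero. Regard $\cO_X\oplus\cJ$ as an algebra in which $\cJ^2=0$, and put
\[
\cA=\bigoplus_{n\in\ZZ}(\cO_X\oplus\cJ)\otimes L^n[2wn],\qquad R=R\Gamma(X,\cA).
\]
Then $\cA$ is a sheaf of commutative dg algebras with zero differential, so $R$ is an $\mathbf{E}_\infty$-algebra over $\CC$. Define
\[
\Phi\colon\ \QCoh(X)\longrightarrow\Mod_R,\qquad\Phi(\mathcal{F})=R\Gamma(X,\mathcal{F}\otimes\cA).
\]
\end{Construction}

\begin{Lemma}\label{affine}
The functor $\Phi$ is symmetric monoidal and preserves colimits.
\end{Lemma}

\begin{proof}
Since $L$ is ample, its powers are compact generators of $\QCoh(X)$. Hence the objects $L^n\otimes\cA$ are compact generators of $\Mod_{\cA}(\QCoh(X))$. But $L^n\otimes\cA\simeq\cA[-2wn]$ as $\cA$-modules. Thus the unit is a compact generator, and its endomorphism algebra is $R$. By \cite[Proposition~7.1.2.7]{HA}, taking global sections is a symmetric monoidal equivalence $\Mod_{\cA}(\QCoh(X))\simeq\Mod_R$. The functor $\Phi$ is its composite with $-\otimes\cA$.
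\end{proof}

In particular, $\Phi$ restricts to a symmetric monoidal functor $\Perf(X)\to\Perf(R)$. Put
\[
\cC=\Perf(Z)\otimes_{\Perf(X)}\Perf(R).
\]
Since $f$ is smooth and proper, $\Perf(Z)$ is a dualizable $\Perf(X)$-module \cite[Section~4]{Per}. Hence $\cC$ is smooth and proper over $R$.

For a vector bundle $\mathcal{F}$ on $X$, consider the mixed complex
\[
M(\mathcal{F})=R\Gamma\Big(Z,\bigoplus_p\Omega^p_{Z/X}[p]\otimes f^*\mathcal{F}\Big),
\]
where $B$ is the relative de Rham differential.

\begin{Lemma}\label{compute}
There is an equivalence of $\CC$-modules with $S^1$-action
\[
\HH(\cC/R)\simeq\bigoplus_{n\in\ZZ}\big(M(L^n)\oplus M(\cJ\otimes L^n)\big)[2wn].
\]
The underlying $R$-module is $\Phi\big(\bigoplus_pRf_*\Omega^p_{Z/X}[p]\big)$.
\end{Lemma}

\begin{proof}
Choose a compact generator $G$ of $\QCoh(Z)$, and let $\cG=Rf_*R\mathcal{E}nd(G)$. This is an associative algebra in $\QCoh(X)$, and $\QCoh(Z)$ is the category of right $\cG$-modules in $\QCoh(X)$. Therefore $\cC$ is the category of perfect right modules over the $R$-algebra $\Phi(\cG)$.

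By Lemma~\ref{affine}, $\Phi$ commutes with the cyclic bar construction and its realization. Thus $\HH(\cC/R)$ is, equivariantly, the image under $\Phi$ of the Hochschild homology of $\cG$ formed in $\QCoh(X)$. The sections of the latter over an affine open subset $U=\operatorname{Spec}S$ are $\HH(\Perf(f^{-1}U)/S)$. By (H3), this sheaf of mixed complexes is $\bigoplus_pRf_*\Omega^p_{Z/X}[p]$ with the de Rham differential. It remains to apply the definition of $\Phi$ and the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $r=1$, then $\cE=L$, and we take $\cJ=0$. If $r\ge2$, we take $\cJ=\cE\otimes L^{-a}$, where $a$ is so large that $H^0(X,\cJ)=0$. In both cases, Lemma~\ref{compute} shows that a shift of $M(\cE)$ is an equivariant direct summand of $\HH(\cC/R)$. It therefore suffices to show that $d_r\neq0$ for $M(\cE)$.

Give $\Omega^p_{Z/X}u^i$ the weight $p-i$. The differential $uB$ preserves this weight, so $M(\cE)^h/u^s$ is the direct sum of its weight components. The component of weight zero is $R\Gamma\big(Z,\Omega^{<s}_{Z/X}\otimes f^*\cE\big)$. Hence the class $x$ of Proposition~\ref{class} lifts to $M(\cE)^h/u^r$ but not to $M(\cE)^h/u^{r+1}$. By \eqref{criterion}, $d_r(x)\neq0$.

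Next we compute the homotopy groups of $R$. Put $\cA_n=(\cO_X\oplus\cJ)\otimes L^n$. If $w=1$, then
\[
\pi_{2n}R=H^0(X,\cA_n),\qquad\pi_{2n-1}R=H^1(X,\cA_n).
\]
These are finite-dimensional, and $\pi_0R=\CC$. This gives (a). If $w=0$, then the only nonzero groups are
\[
\pi_0R=\bigoplus_nH^0(X,\cA_n),\qquad\pi_{-1}R=\bigoplus_nH^1(X,\cA_n).
\]
The first is finite over the section ring of the ample line bundle $L$, so it is a finitely generated algebra. This gives (b).

Finally, let $r=1$, so that $Z=A$. Every perfect complex on the smooth curve $X$ is the sum of its shifted cohomology sheaves, and
\[
R^qf_*\Omega^p_{A/X}\simeq\wedge^p(L\oplus L)\otimes\wedge^q\big(L^{-1}\oplus L^{-1}\big)
\]
is a sum of powers of $L$. Since $\Phi(L^n)\simeq R[-2wn]$, the module $\HH(\cC/R)$ is a sum of sixteen shifts of $R$.
\end{proof}

\section{Formal triviality}\label{formal}

In this section, $R$ is an augmented $\mathbf{E}_\infty$-algebra over $k$. Let $R^\bullet$ be the \v{C}ech nerve of $R\to k$. Thus $R^0=k$, $R^1=k\otimes_Rk$, and $R^\wedge=\Tot R^\bullet$.

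\begin{Lemma}\label{poincare}
For every $m\ge0$, the cofiber of the unit $k\to\HH(R^m/k)$ is induced.
\end{Lemma}

\begin{proof}
We first show that $R^m$ is a free $\mathbf{E}_\infty$-algebra over $k$, by the standard argument from the formality of the circle, cf.~\cite{BN}. In characteristic zero, the augmented algebra $C^*(S^1;k)$ is the trivial square-zero extension $k\oplus k[-1]$. Hence, for every $\mathbf{E}_\infty$-algebra $S$ over $k$,
\[
\Map(R\otimes_{R\otimes_kR}R,S)\simeq\Map\big(R,S\otimes_kC^*(S^1;k)\big)\simeq\Map(R,S\oplus S[-1]),
\]
compatibly with the projections to $\Map(R,S)$. By the universal property of the cotangent complex $\mathbb{L}_{R/k}$, this says that $R\otimes_{R\otimes_kR}R\simeq\Sym_R(\mathbb{L}_{R/k}[1])$ as $R$-algebras. No connectivity is needed for this. Base change along $R\to k$ gives
\[
R^1\simeq\Sym_k\big(k\otimes_R\mathbb{L}_{R/k}[1]\big).
\]
Since $R^m$ is the $m$-fold tensor power of $R^1$ over $k$, we have $R^m\simeq\Sym(W)$ for a graded vector space $W$.

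By (H3), $\HH(R^m/k)$ is the de Rham algebra $\Sym(W\oplus W[1])$, with $b=0$ and $B=d$. Let $\iota_E$ be contraction with the Euler vector field. Cartan's formula says that $d\iota_E+\iota_Ed$ acts on $\Sym^n(W\oplus W[1])$ as multiplication by $n$. Thus $B$ is exact on the sum of the components with $n>0$. A mixed complex with $b=0$ and $B$ exact is free over $k[B]/(B^2)$, and so it is induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $N=\HH(\cC/R)$ and $V=\HH(\cC_k/k)$. We compare the absolute and the relative Hochschild homology of $\cC\otimes_RR^\bullet$:
\[
M^\bullet=\HH(\cC\otimes_RR^\bullet/k),\qquad N^\bullet=\HH(\cC\otimes_RR^\bullet/R^\bullet)\simeq N\otimes_RR^\bullet.
\]
These are cosimplicial objects with $S^1$-action. There is a natural map $M^\bullet\to N^\bullet$. The multiplication $R^\bullet\to k$ is a map of cosimplicial $R$-algebras with constant target, so it induces a map from $M^\bullet$ to the constant cosimplicial object $V$. In cosimplicial degree zero, both maps are the identity of $V$.

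\smallskip\noindent
\emph{Step 1: periodic cyclic homology.}
The map $R\to R^m$ factors through $R^0=k$. Hence $\cC\otimes_RR^m\simeq\cC_k\otimes_k\Perf(R^m)$, and (H1) gives an equivariant equivalence
\[
M^m\simeq V\otimes_k\HH(R^m/k).
\]
By Lemma~\ref{poincare}, the unit map $V\to M^m$ has induced cofiber, so it becomes an equivalence after applying $(-)^t$. It is a section of $M^m\to V$. Therefore $(M^\bullet)^t\to V^t$ is an equivalence of cosimplicial objects. Inverting it, we obtain a $k$-linear cosimplicial map
\[
g\colon\ V^t\simeq(M^\bullet)^t\longrightarrow(N^\bullet)^t
\]
with constant source, which is the identity in degree zero.

\smallskip\noindent
\emph{Step 2: cyclic homology.}
By (H2), the action on $V$ is trivializable. Consequently $\partial\colon V^t\to V_h[2]$ has a $k$-linear section $\sigma$, and the canonical map $V\to V_h$ has a $k$-linear retraction $\rho$. Consider the composite
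\[
V_h[2]\stackrel{\sigma}{\longrightarrow}V^t\stackrel{g}{\longrightarrow}(N^\bullet)^t\stackrel{\partial}{\longrightarrow}(N^\bullet)_h[2].
\]
Shifting it and extending scalars, we get a map of cosimplicial $R^\bullet$-modules
\[
\alpha\colon\ V_h\otimes_kR^\bullet\longrightarrow(N^\bullet)_h,
\]
which is the identity in degree zero.

Call a cosimplicial $R^\bullet$-module $P^\bullet$ \emph{cartesian} if $P^m\otimes_{R^m}R^n\to P^n$ is an equivalence for every $[m]\to[n]$. A map of cartesian modules is an equivalence as soon as it is one in degree zero. The source of $\alpha$ is cartesian. So is its target, because $N^\bullet$ is cartesian and homotopy orbits commute with base change. Hence $\alpha$ is an equivalence.

\smallskip\noindent
\emph{Step 3: Hochschild homology.}
Consider the composite
\[
N^\bullet\longrightarrow(N^\bullet)_h\stackrel{\alpha^{-1}}{\longrightarrow}V_h\otimes_kR^\bullet\stackrel{\rho\otimes1}{\longrightarrow}V\otimes_kR^\bullet.
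\]
It factors through the homotopy orbits, so it is equivariant for the trivial action on the target. It is a map of cartesian modules which is the identity in degree zero, so it is an equivalence. Since $N$ is perfect over $R$ and $V$ is perfect over $k$, tensoring with them commutes with totalization. We obtain the equivariant equivalence $N\otimes_RR^\wedge\simeq V\otimes_kR^\wedge$.
\end{proof}

\section{Connective and coconnective bases}\label{onesided}

It remains to identify $R^\wedge$ in the two cases of Theorem~\ref{main3}. The following lemma is well known, and we include a proof for completeness.

\begin{Lemma}\label{completion}
Let $R$ be an augmented $\mathbf{E}_\infty$-algebra over $k$.
\begin{enumerate}\itemsep=0pt
\item[{\rm (i)}] If $\pi_nR=0$ for $n>0$ and $\pi_0R=k$, then $R\simeq R^\wedge$.
\item[{\rm (ii)}] Suppose that $R$ is connective, $\pi_0R$ is noetherian, and each $\pi_nR$ is finitely generated over $\pi_0R$. Then $R^\wedge$ is the completion of $R$ at $\mathfrak{m}=\ker(\pi_0R\to k)$. In particular, it is flat over $R$, and $\pi_0R^\wedge$ is the $\mathfrak{m}$-adic completion of $\pi_0R$.
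\end{enumerate}
\end{Lemma}

\begin{proof}
Let $I$ be the fiber of $R\to k$, and write $I^n$ for its $n$-th tensor power over $R$. The fiber of $R\to\Tot_nR^\bullet$ is $I^{n+1}$; see \cite[Section~2]{MNN}. Thus the fiber of $R\to R^\wedge$ is $\lim_nI^n$.

(i) The module $I$ is concentrated in degrees $\le-1$. For any $R$-module $P$, the normalized bar construction gives an exhaustive increasing filtration of $I\otimes_RP$ with graded pieces $I\otimes_k(I[1])^{\otimes_kj}\otimes_kP$, $j\ge0$. By induction, $I^n$ is concentrated in degrees $\le-n$. Limits preserve upper bounds on degrees, so $\lim_nI^n=0$.

(ii) For an $R$-module $P$, put $T(P)=\lim_n(P\otimes_RI^n)$. If $P$ is a $k$-module, regarded as an $R$-module through the augmentation, then the transition maps are null and $T(P)=0$. Since $I$ is connective, $T$ lowers connectivity by at most one.

Let $K$ be the Koszul complex of $R$ on a finite set of generators of $\mathfrak{m}$. It is connective, and each of its homotopy groups is a finite extension of copies of $k$. Hence $T(K)\simeq T(\tau_{\ge a}K)$ for all $a$, and so $T(K)=0$. As $K$ is perfect, this means that $R\to R^\wedge$ is an equivalence after tensoring with $K$. Moreover, $R^\wedge$ is $\mathfrak{m}$-complete, being a limit of $k$-modules. It is therefore the $\mathfrak{m}$-completion of $R$. The last assertion is standard for noetherian connective rings \cite[Section~7.3]{SAG}.
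\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(i) Put $k=\pi_0R$. The map $k=\tau_{\ge0}R\to R$ makes $R$ a $k$-algebra. It has a Sullivan model whose generators have positive cohomological degree, so it admits an augmentation. The assertion follows from Theorem~\ref{main2} and Lemma~\ref{completion}(i).

(ii) A smooth and proper category over a filtered colimit of connective $\mathbf{E}_\infty$-rings comes by base change from a smooth and proper category over one of the terms \cite[Section~11.5]{SAG}. The conclusion is preserved by base change, so we may assume that $R$ is of finite presentation over $\QQ$. Then $S=\pi_0R$ is a finitely generated $\QQ$-algebra, and each $\pi_nR$ is a finitely generated $S$-module.

Put $N=\HH(\cC/R)$ and $P_i=\pi_i(N\otimes_RS)$. Only finitely many $P_i$ are nonzero. We claim that:
\begin{enumerate}\itemsep=0pt
\item[(1)] each $P_i$ is projective over $S$;
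\item[(2)] each map $\pi_iN\to P_i$ is surjective;
\item[(3)] each map $\pi_i(N^h/u^{s+1})\to\pi_i(N^h/u^s)$ is surjective.
\end{enumerate}
The module $N^h/u^s$ is a finite extension of shifts of $N$, and its formation commutes with base change. Thus (1)--(3) concern finitely generated $S$-modules and may be checked after base change along a jointly faithfully flat family of $R$-algebras. We use the completions of $R\otimes_\QQ\overline{\QQ}$ at the maximal ideals of its $\pi_0$, all of which have residue field $\overline{\QQ}$. By Theorem~\ref{main2} and Lemma~\ref{completion}(ii), over each of these $N$ becomes a finite sum of shifts of the base with trivial action. In that case (1)--(3) are clear.

By (1), there is a finitely generated projective $R$-module $\widetilde P_i$ with $\pi_0\widetilde P_i=P_i$. By (3), the map $\pi_iN^h\to\pi_iN$ is surjective, since $N^h=\lim_sN^h/u^s$. Together with (2), this allows us to lift the identity of $P_i$ to an $R$-linear map $\widetilde P_i[i]\to N^h$. These maps define an equivariant map
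\[
\bigoplus_i\widetilde P_i[i]\longrightarrow N,
\]
where the action on the source is trivial. It becomes an equivalence after applying $-\otimes_RS$. Both sides are bounded below, so it is an equivalence.
\end{proof}

\begin{Remark}
Consider the example of Theorem~\ref{main1}(b) with $r=1$. Here $\pi_0R$ is the coordinate ring of the affine cone over $(X,L)$, and $\pi_{-1}R$ is its local cohomology at the vertex. The nonzero value of the Connes operator comes from the class $e\in H^1(X,L^2)\subset\pi_{-1}R$. The augmentations of $R$ correspond to the points of the cone other than the vertex, and $e$ vanishes near each of them. This explains why the example is invisible to Theorem~\ref{main2}.
\end{Remark}

\end{document}
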